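\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The smoothest average of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k$ and $n$, we determine the smallest value of
$$\sup_{0\neq f\in\ell^2(\mathbb Z)}\frac{\|\nabla^k(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}$$
over kernels $u:\{-n,\dots,n\}\to\mathbb R$ of total mass $1$, together with the kernel that attains it. This was previously known for $k\le 3$. The answer is expressed through the unique solution of $k-1$ explicit equations in which $n$ enters only as a parameter. The sharp constant lies between $B=(2k)^kn^n/(n+k)^{n+k}$ and $2B$, and its relative distance from $2B$ has exact order $\min(k,n)^{-1/3}$. We also prove that the optimal kernel is always positive and unimodal, and that it becomes Gaussian as $k$ and $n$ grow.
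\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Smooth averaging}
A moving average replaces a sequence $f\in\ell^2(\mathbb Z)$ by $f*u$, where the weights $u$ live on a window of prescribed size and add up to $1$. Following a continuous problem of Steinerberger \cite{S}, Kravitz and Steinerberger \cite{KS} proposed choosing $u$ so that $f*u$ is as smooth as possible in the worst case. Write $(\nabla f)(j)=f(j+1)-f(j)$. By a \emph{kernel} on $\{0,\dots,m\}$ we mean a real function $u$ on this set with $\sum_j u(j)=1$; no symmetry is assumed. Up to translation, the window $\{-n,\dots,n\}$ is the case $m=2n$. Put
$$C(k,m)=\min_{u}\ \sup_{0\ne f\in\ell^2(\mathbb Z)}\frac{\|\nabla^k(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}.$$

\begin{question}[see \cite{KS,R}]
What is $C(k,m)$, and which kernel attains it?
\end{question}

\noindent It was shown in \cite{KS} that $C(1,2n)=2/(2n+1)$, with the constant kernel as extremizer, and that for $k=2$ the triangle function is optimal among kernels with nonnegative Fourier transform. Richardson \cite{R} removed this restriction and found $C(2,2n)=\frac{4}{n+1}\tan\frac{\pi}{4n+4}$. Gait\'an, Garz\'on and Madrid \cite{GGM} used Zolotarev polynomials to settle $k=3$, as well as $k=4,6$ for kernels with nonnegative Fourier transform. They list the other cases as open and point out that higher orders lead to hyperelliptic integrals. We answer the Question for all $k$ and $m$.

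\subsection{A sharp inequality}
We say that complex numbers $r_0=1,r_1,\dots,r_{k-1}$ form a \emph{star} if they are nonzero, lie on distinct rays from the origin, and form a set invariant under complex conjugation. Given a star and an integer $N\geq k$, define (with principal square roots)
$$I_j=\frac1\pi\int_0^1\prod_{\substack{0\le \nu<k\\ \nu\ne j}}\Big(1-\frac{r_\nu}{t\,r_j}\Big)^{-1/2}\frac{dt}{\sqrt{t(1-t)}},$$
$$R(y)=\prod_{\nu=1}^{k-1}(y-r_\nu),\qquad \Phi(\theta)=N\int_0^\theta\frac{\sin^{k-1}t}{\sqrt{R(\sin^2t)}}\,dt.$$
Note that $R>0$ on $[0,\infty)$.

\begin{theorem}\label{thm:exact}
Let $k\ge1$ and $m\ge0$ be integers, and let $N=m+k$. Up to reordering, exactly one star satisfies
\begin{equation}\label{eq:system}
I_1=I_2=\dots=I_{k-1}=\frac1N.
\end{equation}
For this star and every kernel $u$ on $\{0,\dots,m\}$, we have
$$\sup_{0\ne f\in\ell^2(\mathbb Z)}\frac{\|\nabla^k(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}\ \ge\ \frac{2^kk}{N}\sqrt{|r_1r_2\cdots r_{k-1}|},$$
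with equality if and only if
$$\sum_{j=0}^m u(j)e^{i(m-2j)\theta}=\frac{k\sqrt{R(0)}}{N}\cdot\frac{\sin\Phi(\theta)}{\sin^k\theta}\qquad(0<\theta<\pi).$$
\end{theorem}

\noindent By conjugation symmetry, \eqref{eq:system} consists of $k-1$ real equations in $k-1$ real unknowns, however long the window is. For $k=1$ there is nothing to solve, and we recover the Dirichlet kernel and the constant $2/N$. For $k=2$ and $r_1=-\tau^2$ we have $I_1=\frac2\pi\arctan\tau$, which gives Richardson's constant $\frac8N\tan\frac{\pi}{2N}$. The integrals are elliptic for $k=3,4$ and hyperelliptic from then on.

\subsection{The size of the constant}
The formula in Theorem~\ref{thm:exact} is exact but not elementary, so we complement it with elementary bounds. These hold for all real orders $s>0$: we define $C(s,m)$ by replacing $\nabla^k$ with the Fourier multiplier $|e^{i\xi}-1|^s$. Let
$$B(s,m)=\frac{(4s)^s\,m^{m/2}}{(m+2s)^{s+m/2}}.$$

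\begin{theorem}\label{thm:size}
For all $s>0$ and $m\ge1$, we have
$$B(s,m)\le C(s,m)<2B(s,m).$$
Moreover, there is an absolute constant $c>0$ such that, for all $s\geq 1$ and $m\ge1$,
$$\frac{c}{\min(s,m)^{1/3}}\le\frac{2B(s,m)}{C(s,m)}-1\le\frac{6}{\min(s,m)^{1/3}}.$$
\end{theorem}

\noindent In particular, the factor $2$ is best possible. For a fixed order and a long window we obtain the following.

\begin{corollary}\label{cor:limit}
For each integer $k\geq1$, the limit $\gamma_k=\lim_{m\to\infty}m^kC(k,m)$ exists, and
$$c\,k^{-1/3}\le \frac{2(4k/e)^k}{\gamma_k}-1\le 6\,k^{-1/3}.$$
\end{corollary}

The restricted problem of \cite{KS} reduces to the unrestricted one by the Fej\'er--Riesz theorem, as was observed in \cite{GGM} for even $k$ and $n$.

\begin{corollary}\label{cor:pd}
Let $k,n\ge1$, and let $u$ be a kernel on $\{-n,\dots,n\}$ with nonnegative Fourier transform. Then
$$\sup_{0\ne f\in\ell^2(\mathbb Z)}\frac{\|\nabla^k(f*u)\|_{\ell^2}}{\|f\|_{\ell^2}}\ge C(k/2,n)^2,$$
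with equality if and only if $u$ is the autocorrelation of the optimal kernel for $C(k/2,n)$. This constant lies in $[B(k,2n),4B(k,2n))$, and for every even $k$ it is given exactly by Theorem~\ref{thm:exact}.
\end{corollary}

\subsection{The shape of the kernel}
The Question allows negative weights, so it is not clear that its solution deserves to be called an average. It does.

\begin{theorem}\label{thm:shape}
For $s>1$ and $m\geq1$, the optimal kernel $u$ for $C(s,m)$ satisfies $u(j)=u(m-j)$ and
$$0<u(0)<u(1)<\dots<u(\lfloor m/2\rfloor).$$
If $X$ is a random variable with distribution $u$ and $\sigma^2=m(m+2s)/(8s)$, then $(X-m/2)/\sigma$ converges in distribution to a standard Gaussian as $\min(s,m)\to\infty$.
\end{theorem}

\noindent Thus the two classical smoothing kernels, the constant one and the Gaussian, are the two ends of a single family of optimal averages.

\subsection{Weighted Chebyshev polynomials as extremizers}
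As in \cite{KS}, everything rests on a problem about polynomials. The following lemma is classical; its extremizers are the constrained Chebyshev polynomials of Lachance, Saff and Varga \cite{LSV}.

\begin{lemma}\label{lem:alt}
Let $s>0$ and $m\ge0$. There is exactly one real polynomial $p=p_{s,m}$ of degree at most $m$ such that $F(x)=(1-x^2)^{s/2}p(x)$ satisfies $|F|\le1$ on $[-1,1]$ and $F(x_j)=(-1)^j$ at some points $1>x_0>\dots>x_m>-1$. It has the parity of $m$. Every real polynomial $P$ of degree at most $m$ with $P(1)=1$ satisfies
$$\max_{x\in[-1,1]}(1-x^2)^{s/2}|P(x)|\ge\frac1{p(1)},$$
with equality if and only if $P=p/p(1)$.
\end{lemma}

\begin{proposition}\label{prop:star}
Under the hypotheses of Theorem~\ref{thm:exact}, exactly one star satisfies \eqref{eq:system}, and for this star $\sin^k\theta\cdot p_{k,m}(\cos\theta)=\sin\Phi(\theta)$ on $[0,\pi]$.
\end{proposition}

\noindent The description of extremal polynomials by abelian integrals goes back to Abel, Chebyshev and Zolotarev; see \cite{Bo}, and \cite{Sch} for the link with continua of minimal capacity. In general the period conditions involve unspecified cycles and integers. The point of Proposition~\ref{prop:star} is that here they can be taken along straight segments, all with the same value, and then have a unique solution.

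The inequality $B\le C$ is a growth estimate for incomplete polynomials of the kind found in \cite{KL,LSV}. A factor $2$ is familiar from Bernstein's asymptotics for a fixed weight; see \cite{CR} for Jacobi weights. Theorem~\ref{thm:size} is instead uniform in the weight and the degree. Its proof uses the representation of real-rooted functions by comb domains, due to MacLane and Vinberg (see \cite{EY}).

\subsection{Open problems}
For odd $k$, the constant in Corollary~\ref{cor:pd} is characterized by Lemma~\ref{lem:alt} and estimated by Theorem~\ref{thm:size}, but we have no formula like that of Theorem~\ref{thm:exact}. We also do not know whether $k^{1/3}\big(2(4k/e)^k/\gamma_k-1\big)$ converges. The results of \cite{KS,R,GGM} give the approximate values $0.472$, $0.477$, $0.477$ for $k=1,2,3$. Finally, it would be interesting to know whether the optimal kernels are log-concave.

\section{Proofs}
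Section~\ref{sec:poly} treats the polynomial problem, and Section~\ref{sec:red} deduces Theorem~\ref{thm:exact}. Theorem~\ref{thm:size} and the two corollaries are proved in Section~\ref{sec:size}, and Theorem~\ref{thm:shape} in Section~\ref{sec:shape}. Throughout, $\mathbb H$ is the open upper half-plane.

\subsection{Polynomial extremizers}\label{sec:poly}

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
Take a monic polynomial of degree $m$ of least weighted maximum norm. If the norm were attained with alternating signs at fewer than $m+1$ points, some polynomial of degree less than $m$ would have the same sign at all extremal points, and subtracting a small multiple of it would lower the norm. After rescaling, this gives $p$.

The Lagrange basis polynomial for the node $x_j$ has sign $(-1)^j$ at $x=1$. Hence
$$P(1)=\sum_{j=0}^m\lambda_j(-1)^j(1-x_j^2)^{s/2}P(x_j)\qquad(\deg P\le m)$$
with weights $\lambda_j>0$, and $\sum_j\lambda_j=p(1)$. The inequality and its equality case follow, and so does the uniqueness of $p$. Uniqueness gives $p(-x)=(-1)^mp(x)$.
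\end{proof}

The polynomial $p$ has a positive leading coefficient and $m$ simple zeros, which interlace the $x_j$. We will often use
\begin{equation}\label{eq:q}
q(x)=sxp(x)+(x^2-1)p'(x),\qquad \frac{d}{d\theta}F(\cos\theta)=\sin^{s-1}\theta\cdot q(\cos\theta).
\end{equation}
Since $q$ has degree $m+1$, its zeros are exactly $x_0,\dots,x_m$. They are simple and symmetric about $0$.

\begin{proof}[Proof of Proposition~\ref{prop:star}]
For any star, the function
$$\Xi(y)=\frac1y\prod_{\nu=0}^{k-1}\Big(1-\frac{r_\nu}{y}\Big)^{-1/2},\qquad \Xi(y)^2=\frac{y^{k-2}}{(y-1)R(y)},$$
is analytic off the segments $[0,r_j]$, changes sign across each of them, and has integrable singularities. Its integral from $0$ to $r_j$ is $\pi iI_j$ along the right side of the segment and $-\pi iI_j$ along the left side. Since $\Xi(y)\sim1/y$ at infinity, collapsing a large circle onto the segments gives
\begin{equation}\label{eq:sum}
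I_0+I_1+\dots+I_{k-1}=1.
\end{equation}
On $[0,1]$, the substitution $y=\sin^2\theta$ gives $N\Xi\,dy=\pm2i\,d\Phi$. In particular, $\Phi(\pi)=2\Phi(\pi/2)=\pi NI_0$.

\smallskip
\emph{Step 1: every solution of \eqref{eq:system} produces $p_{k,m}$.}
By \eqref{eq:sum}, we have $NI_0=m+1$. The function $W(y)=\exp(N\int_0^y\Xi)$ is single-valued off the segments and has a pole of order $N$ at infinity. Because every $NI_j$ is an integer, $W$ tends to $\pm1$ at each $r_j$ and, in each sector, at $0$. Its two boundary values on a segment have constant product, and this product is $1$ at $r_j$. Therefore $W+1/W$ extends to an entire function, which is a polynomial of degree $N$.

It follows that $\sin^2\Phi(\theta)=(2-W-1/W)/4$ is a polynomial of degree $N$ in $\sin^2\theta$. This holds on all of $[0,\pi]$ because $\Phi(\pi-\theta)=(m+1)\pi-\Phi(\theta)$. As a polynomial of degree $2N$ in $x=\cos\theta$, it vanishes to order $k$ at $x=\pm1$ and to order $2$ at the $m$ points where $\Phi=\pi,\dots,m\pi$. These are all of its zeros, so $\sin\Phi(\theta)=\sin^k\theta\cdot P(\cos\theta)$ with $\deg P=m$. As $\Phi$ increases from $0$ to $(m+1)\pi$, its sine takes the values $1,-1,\dots$ a total of $m+1$ times. Lemma~\ref{lem:alt} gives $P=p_{k,m}$. This determines $\Phi$, and hence $R$, so \eqref{eq:system} has at most one solution.

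\smallskip
\emph{Step 2: a candidate.}
Let $p=p_{k,m}$. The even polynomial $1-F^2=1-(1-x^2)^kp^2$ has zeros of order exactly $2$ at the $x_j$ and no other zeros in $[-1,1]$. Comparing leading coefficients, we get
$$N^2(1-F(x)^2)=R(1-x^2)\,q(x)^2,$$
where $R$ is a real monic polynomial of degree $k-1$ that is positive on $[0,1]$. We will show that its roots, together with $r_0=1$, form a star satisfying \eqref{eq:system}. In the variable $y=1-x^2$,
$$F^2=Y(y)=p(1)^2y^k\prod_{\nu=1}^m\Big(1-\frac y{y_\nu}\Big),\qquad 0<y_\nu\le1,$$
where the zeros $y_\nu<1$ are double and a zero at $1$ is simple. By \eqref{eq:q},
\begin{equation}\label{eq:abel}
(1-y)R(y)Y'(y)^2=N^2y^{k-2}Y(y)(1-Y(y)).
\end{equation}
The critical points of $Y$ lie in $[0,1]$, and by \eqref{eq:abel} its critical values lie in $\{0,1\}$. On $(1,\infty)$ we have $Y<0$ if $m$ is odd, and $Y>Y(1)=1$ if $m$ is even. Since $R$ divides $1-Y$, its roots are therefore simple and lie outside $[0,\infty)$.

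\smallskip
\emph{Step 3: if $R(r)=0$, then $|Y(tr)|<1$ for $0\le t<1$.}
This is clear for $r<0$, so by symmetry let $r\in\mathbb H$. For $y\in\mathbb H$ with argument $\alpha$, a continuous argument of $Y(y)$ is
$$\Theta(y)=k\alpha-\sum_\nu\beta_\nu,\qquad\beta_\nu=-\arg(1-y/y_\nu)\in(0,\pi).$$
Lift the interval $(0,1]$ under $Y$ to an arc starting at $r$. The arc does not meet $\mathbb R$, since otherwise it would coincide with its conjugate. It tends to a zero of $Y$. This zero is not one of the $y_\nu$, near which all preimages of small positive numbers are real. So the arc tends to $0$. As $\Theta$ is constant along it, we get $\Theta(r)\ge0$. Each $\beta_\nu$ increases with $|y|$ along a ray, so $\Theta\ge0$ on the whole segment $(0,r]$.

Next, with $z=y/y_\nu$, we have
$$\frac{\partial\beta_\nu}{\partial\alpha}=\frac12\Big(\frac{1-|z|^2}{|1-z|^2}-1\Big).$$
If $|z|\ge1$, this is negative. If $|z|<1$, then $\beta_\nu$ is concave in $\alpha\in[0,\pi]$ and vanishes at $\alpha=0$. In both cases $\alpha\,\partial_\alpha\beta_\nu\le\beta_\nu$. By the Cauchy--Riemann equations,
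$$\frac{\partial\log|Y|}{\partial\log|y|}=\frac{\partial\Theta}{\partial\alpha}\ge\frac\Theta\alpha\ge0\qquad\text{on }(0,r].$$
Thus the nonconstant polynomial $t\mapsto|Y(tr)|^2$ increases on $[0,1]$, strictly, from $0$ to $1$.

\smallskip
\emph{Step 4: the equations.}
By Step 3, no two roots of $R$ lie on the same ray, so we have a star. Equation \eqref{eq:abel} says that $Y'^2/(Y(1-Y))=-N^2\Xi^2$. For $j\ge1$, a continuous branch of $\sqrt Y$ on $[0,r_j]$ runs from $0$ to $\pm1$ inside the unit disc, where $\arcsin$ is analytic. Hence
$$\pi NI_j=\pm2\int_0^{r_j}d\arcsin\sqrt Y=\pm\pi.$$
On the other hand, \eqref{eq:q} gives $\pi NI_0=\Phi(\pi)=\int_{-1}^1|F'|(1-F^2)^{-1/2}dx=(m+1)\pi$. By \eqref{eq:sum}, the $k-1$ numbers $NI_j=\pm1$ with $j\geq1$ add up to $k-1$. So they all equal $1$.
\end{proof}

\subsection{From polynomials to kernels}\label{sec:red}
We follow the reduction in \cite{KS}. Let $\widehat u(\xi)=\sum_ju(j)e^{-ij\xi}$. By Plancherel's theorem, the quantity to be minimized in $C(s,m)$ is $\max_{0\le\theta\le\pi}(2\sin\theta)^s|\widehat u(2\theta)|$. Write
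$$e^{im\theta}\,\widehat u(2\theta)=P(\cos\theta)+i\sin\theta\cdot P_1(\cos\theta),$$
where $P,P_1$ are real polynomials with $\deg P\le m$, $\deg P_1<m$ and $P(1)=1$. By Lemma~\ref{lem:alt}, the maximum is at least $2^s/p(1)$. Equality forces $P=p/p(1)$, and then $P_1(x_j)=0$ for all $j$, so $P_1=0$. Since $p$ has the parity of $m$, this choice does come from a symmetric kernel. Thus the optimal kernel is unique, and
\begin{equation}\label{eq:red}
C(s,m)=\frac{2^s}{p_{s,m}(1)},\qquad\sum_{j=0}^mu(j)e^{i(m-2j)\theta}=\frac{p_{s,m}(\cos\theta)}{p_{s,m}(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Letting $\theta\to0$ in Proposition~\ref{prop:star} gives $p_{k,m}(1)=N/(k\sqrt{R(0)})$, where $R(0)=|r_1\cdots r_{k-1}|$. Now apply \eqref{eq:red}.
\end{proof}

\subsection{Comparing a comb with a block}\label{sec:size}
Fix $s>0$ and $m\ge1$, let $p=p_{s,m}$, and put
$$N=m+s,\qquad b=\frac sN,\qquad a=\sqrt{1-b^2},\qquad\ell=sa^2=Na^2b=mb(1+b).$$
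Considering $b\le1/2$ and $b\ge1/2$ separately shows that
\begin{equation}\label{eq:ell}
\tfrac34\min(s,m)\le\ell\le2\min(s,m).
\end{equation}
For $x\notin[-a,a]$, with $\sqrt{x^2-a^2}\sim x$ at infinity, define
$$\Psi(x)=\Big(\frac{x+\sqrt{x^2-a^2}}{a}\Big)^m\Big(\frac{x+\sqrt{x^2-a^2}}{bx+\sqrt{x^2-a^2}}\Big)^s.$$
The second fraction has positive real part, and we take its principal power. Direct computation shows that $\Psi$ has the parity of $m$, that $|\Psi|=(1-x^2)^{-s/2}$ on both sides of $[-a,a]$, and that
\begin{equation}\label{eq:psi}
\Psi(1)=\frac{2^s}{B(s,m)},\qquad\frac{\Psi'(x)}{\Psi(x)}=\frac{Na^2}{bx+\sqrt{x^2-a^2}}.
\end{equation}
So $g=p/\Psi$ is even and analytic off $[-a,a]$, including at infinity, and its boundary values have modulus $|F|$. By the maximum principle and \eqref{eq:red},
\begin{equation}\label{eq:g}
|g|\le1,\qquad g(1)=\frac{B(s,m)}{C(s,m)}.
\end{equation}

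On $\mathbb H$, consider the functions
$$L(x)=\frac s2\log(1-x^2)+\log p(x),\qquad G(x)=\frac s2\log(1-x^2)+\log\Psi(x),$$
with the branches that are real just to the left of $1$. We have $G(a)=0$ and
$$L'(x)=\frac{q(x)}{(x^2-1)p(x)},\qquad G'(x)=\frac{N\sqrt{x^2-a^2}}{x^2-1}.$$
Both are Schwarz--Christoffel maps. Let $S=\{-\pi s/2<\Im w<\pi m+\pi s/2\}$. Following the boundary values along $\mathbb R$, and using $|F(x_j)|=1$, we see that $L$ and $G$ map $\mathbb H$ conformally onto
$$\Omega=S\setminus\bigcup_{j=0}^m\{\Re w\le0,\ \Im w=\pi j\}\quad\text{and}\quad\Omega_0=S\setminus\{\Re w\le0,\ 0\le\Im w\le\pi m\},$$
respectively. Under both maps, $x\mapsto-\bar x$ corresponds to reflection in the line $\Im w=\pi m/2$, and the first quadrant corresponds to the part below this line.

We also need the behavior of $G$ at the corner $G(a)=0$. For $x$ in the closed first quadrant, define $\varepsilon$ by $x^2=a^2+a^2b^2\ell^{-2/3}\varepsilon$. Substitution in $G'$ gives, for $|\varepsilon|<\ell^{2/3}$,
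\begin{equation}\label{eq:corner}
G(x)=-\frac12\int_0^\varepsilon\frac{\eta^{1/2}\,d\eta}{(1-a^2\ell^{-2/3}\eta)(1+b^2\ell^{-2/3}\eta)^{1/2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The bound $B\le C$ is contained in \eqref{eq:g}. By \eqref{eq:ell}, it remains to show that $2g(1)>1$, and that $2g(1)-1$ lies between a positive constant times $\ell^{-1/3}$ and $5\ell^{-1/3}$ when $s\geq1$.

\smallskip
\emph{Step 1: $2g(1)>1$.}
The function $\Lambda(x)=\log\frac{1+x}{1-x}$ maps $\mathbb H$ onto the strip $0<\Im\Lambda<\pi$. Put $h=\Im\Lambda\circ L^{-1}$ on $\Omega$ and $h_0=\Im\Lambda\circ G^{-1}$ on $\Omega_0$. Both functions equal $\pi$ on $\partial S$ and vanish on the rest of the boundary. We have
$$\frac{\Lambda'}{L'}=-\frac{2p}{q},\qquad\frac{\Lambda'}{G'}=-\frac{2}{N\sqrt{x^2-a^2}}.$$
Both expressions have positive imaginary part on $\mathbb H$, the first because the zeros of $p$ and $q$ interlace. So $h$ and $h_0$ increase with $\Re w$. The second has negative real part in the first quadrant, so $\partial h_0/\partial(\Im w)<0$ on the ray $w>0$.

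The map $\log\cosh$ sends the half-strip $\{\Re w>0,\ 0<\Im w<\pi m\}$ conformally onto $\Omega\cap\{0<\Im w<\pi m\}$. We use it to transplant $h$ to $\Omega_0$:
$$\tilde h(w)=\begin{cases}h(\log\cosh w),&0<\Im w<\pi m,\\ h(w-\log2),&\Im w<0\text{ or }\Im w>\pi m.\end{cases}$$
Gradients of $\tilde h$ are taken separately on these three pieces. As $\Re w\to-\infty$ in the lower channel, the preimage $x$ tends to $1$, and
\begin{align*}
\Lambda(G^{-1}(w))&=\log4+\tfrac2s\big(\log\Psi(1)-w\big)+o(1),\\
\Lambda(L^{-1}(w-\log2))&=\log4+\tfrac2s\big(\log(2p(1))-w\big)+o(1).
\end{align*}
The upper channel is symmetric. The Dirichlet integrals of $h_0$ and $\tilde h$ over $\Omega_0^T=\Omega_0\cap\{\Re w>-T\}$ are the areas of the corresponding parts of the $\Lambda$-strip. Hence
$$\int_{\Omega_0^T}\big(|\nabla\tilde h|^2-|\nabla h_0|^2\big)=\frac{4\pi}{s}\log(2g(1))+o(1)\qquad(T\to\infty).$$

The bounded function $v=\tilde h-h_0$ vanishes on $\partial\Omega_0$ and tends to $0$ at the left ends of the channels. The gradient of $h_0$ is bounded at those ends, decays as $\Re w\to+\infty$, and is $O(\mathrm{dist}^{-1/3})$ at the two corners. Applying Green's formula on the three pieces therefore leaves only the jumps of $v$ across the two rays that separate them:
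$$\lim_{T\to\infty}\int_{\Omega_0^T}\nabla v\cdot\nabla h_0=2\int_0^\infty\big[h(\log\cosh t)-h(t-\log2)\big]\Big(-\frac{\partial h_0}{\partial(\Im w)}(t)\Big)dt.$$
Here $h=0$ on the negative axis. The integrand is nonnegative because $\log\cosh t>t-\log2$. Expanding $|\nabla\tilde h|^2=|\nabla h_0+\nabla v|^2$, we obtain
\begin{equation}\label{eq:energy}
\frac{4\pi}s\log(2g(1))\ge\int_{\Omega_0}|\nabla v|^2.
\end{equation}
For $0<r<\log2$ we have $v(r-i0)=-h_0(r)<0$, whereas $v(-r-i0)=0$. So the right side is positive.

\smallskip
\emph{Step 2: the lower bound for $2g(1)-1$.}
Let $s\ge1$, so that $\ell\ge3/4$ and the lower half-disc of radius $\log2$ about $0$ lies in the lower channel. The Cauchy--Schwarz inequality on semicircles gives
\begin{equation}\label{eq:semi}
\int_{\Omega_0}|\nabla v|^2\ge\int_0^{\log2}\frac{h_0(r)^2}{\pi r}\,dr.
\end{equation}
By \eqref{eq:corner}, we have $G=-\frac13\varepsilon^{3/2}(1+O(|\varepsilon|))$ for $|\varepsilon|\le1/2$, with an absolute implied constant. Fix a small absolute constant $\varepsilon_0>0$. By the intermediate value theorem, there is a point with $|\varepsilon|=\varepsilon_0$ and $\pi/2<\arg\varepsilon<5\pi/6$ at which $G(x)$ is a real number $r_*\in(0,\frac12\log2)$. At this point $|x|\le2a$ and $|1-x|\le|1-x^2|\le2b^2$, so
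$$h_0(r_*)\ge\frac{\Im x}{|1-x|}\ge\frac{\Im(x^2)}{8ab^2}\ge\frac{\varepsilon_0}{16}\,a\,\ell^{-2/3}.$$
Since $h_0(r)$ increases with $r$, the bounds \eqref{eq:energy} and \eqref{eq:semi} show that $2g(1)-1\ge\log(2g(1))$ is at least a positive absolute constant times $sa^2\ell^{-4/3}=\ell^{-1/3}$.

\smallskip
\emph{Step 3: the upper bound for $2g(1)-1$.}
By \eqref{eq:g}, we may assume that $\ell\ge3$. The residue theorem, applied to $g(x)/((x^2-1)\sqrt{x^2-a^2})$, gives
$$g(1)=\frac b\pi\int_{-a}^a\frac{\Re g(x+i0)\,dx}{(1-x^2)\sqrt{a^2-x^2}}.$$
We now regard $g$, $F$ and
$$\rho=\frac{b}{\pi N(a^2-x^2)}$$
as functions of $w=G(x)$, and we set $H=g\rho$. The interval $[-a,a]$ corresponds to $w=i\phi$ with $0\le\phi\le\pi m$. There $g=Fe^{-i\phi}$ with $F$ real, and $\rho>0$. The formula above, and the same formula with $g$ replaced by $1$, become
$$g(1)=\int_0^{\pi m}\Re H(i\phi)\,d\phi,\qquad\int_0^{\pi m}\rho(i\phi)\,d\phi=1.$$
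The function $\rho(i\phi)$ decreases up to $\phi=\pi m/2$ and then increases, so
\begin{equation}\label{eq:riemann}
\pi\sum_{j=1}^{m-1}\rho(\pi ij)\le1.
\end{equation}
In the first quadrant, $|\rho|=\ell^{-1/3}/(\pi|\varepsilon|)$. If $|\varepsilon|\le1$, then \eqref{eq:corner} gives $|G|\le|\varepsilon|^{3/2}$, because $\ell^{-2/3}\le1/2$. By symmetry, if $d(w)$ is the distance from $w$ to $\{0,\pi im\}$, then
\begin{equation}\label{eq:rho}
|H(w)|\le|\rho(w)|\le\frac{\ell^{-1/3}}{\pi}\min(d(w),1)^{-2/3}.
\end{equation}
Consequently, the ranges $\phi<\pi/2$ and $\phi>\pi m-\pi/2$ together contribute at most $(4+\pi)\ell^{-1/3}/\pi$ to $g(1)$.

For the remaining range we argue as in the Abel--Plana formula. Integrate $H(w)/(e^{2w}-1)$ around the half-strip $\{\Re w>0,\ \pi/2<\Im w<\pi m-\pi/2\}$, indenting at the poles $\pi ij$. On the vertical side, $H=F\rho e^{-i\phi}$ gives
$$\Re\frac{H}{e^{2i\phi}-1}=-\Re H.$$
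On the two horizontal sides, $|e^{2w}-1|=e^{2\Re w}+1$ and $d(w)>1$. Since $\int_0^\infty dt/(e^{2t}+1)=\frac12\log2$, taking imaginary parts in Cauchy's theorem yields
$$\Big|\int_{\pi/2}^{\pi m-\pi/2}\Re H(i\phi)\,d\phi-\frac\pi2\sum_{j=1}^{m-1}H(\pi ij)\Big|\le\frac{\log2}{\pi}\,\ell^{-1/3}.$$
Together with \eqref{eq:riemann} and \eqref{eq:rho}, this gives
$$g(1)\le\frac12+\frac{4+\pi+\log2}{\pi}\,\ell^{-1/3}\le\frac12+\frac52\,\ell^{-1/3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $T_d$ and $U_d$ be the Chebyshev polynomials of the first and second kinds, and fix $N\geq k$. For an integer $d\geq1$, the polynomial $P=U_{d-1}^k\cdot(p_{k,N-k}\circ T_d)$ has degree $dN-k$. It satisfies $|\sin^k\theta\,P(\cos\theta)|\le1$ and $P(1)=d^kp_{k,N-k}(1)$. Hence $C(k,dN-k)\le d^{-k}C(k,N-k)$. As $C(k,m)$ is nonincreasing in $m$, we get $\limsup_m m^kC(k,m)\le N^kC(k,N-k)$ for every $N$, so the limit exists. The bounds follow from Theorem~\ref{thm:size} and $m^kB(k,m)\to(4k/e)^k$.
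\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pd}]
By the Fej\'er--Riesz theorem, the kernels in question are exactly those with $\widehat u=|\widehat v|^2$ for a kernel $v$ on $\{0,\dots,n\}$. For these,
$$\max_\xi|e^{i\xi}-1|^k\,\widehat u(\xi)=\Big(\max_\xi|e^{i\xi}-1|^{k/2}|\widehat v(\xi)|\Big)^2.$$
Now use \eqref{eq:red}, Theorem~\ref{thm:size}, and the identity $B(k/2,n)^2=B(k,2n)$.
\end{proof}

\subsection{Varying the order}\label{sec:shape}
To prove positivity, we start from the constant kernel at $s=1$ and let $s$ increase.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $m$ and expand $p=p_{s,m}=\sum_{\nu=1}^{m+1}c_\nu U_{\nu-1}$. By parity, only indices $\nu\equiv m+1\pmod2$ occur, and we consider only such indices below. Under \eqref{eq:red}, $U_{\nu-1}$ corresponds to the indicator function of the $\nu$ central points of $\{0,\dots,m\}$. So the first claim says that all $c_\nu$ are positive when $s>1$. We always have $c_{m+1}>0$, and $p_{1,m}=U_m$.

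\smallskip
\emph{Step 1: a differential equation.}
The $x_j$ are nondegenerate critical points of $F$, and they are the only ones in $(-1,1)$. They move smoothly when $p$ and $s$ are perturbed. The derivative of the critical values $F(x_j)$ with respect to $p$ is the invertible map $P\mapsto((1-x_j^2)^{s/2}P(x_j))_j$. By the implicit function theorem and the uniqueness in Lemma~\ref{lem:alt}, $p$ is smooth in $s$. Differentiating $F(x_j)=(-1)^j$ gives
$$(\partial_sp)(x_j)=-\frac12\log(1-x_j^2)\,p(x_j)=\frac12\int_1^\infty\Big(\frac1{t-x_j}+\frac1{t+x_j}-\frac2t\Big)p(x_j)\,dt.$$
The polynomials of degree at most $m$ that interpolate $p(x)/(t-x)$ and $p(x)/(t+x)$ at the $x_j$ are
$$K_t(x)=\frac{p(x)q(t)-p(t)q(x)}{q(t)(t-x)}\qquad\text{and}\qquad(-1)^mK_t(-x).$$
If $\kappa_j(t)$ is the coefficient of $U_{j-1}$ in $K_t$, then for $j\equiv m+1\pmod 2$ we obtain
\begin{equation}\label{eq:flow}
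\partial_sc_j=\int_1^\infty\Big(\kappa_j(t)-\frac{c_j}t\Big)dt.
\end{equation}

\smallskip
\emph{Step 2: if $s\ge1$ and all $c_\nu\ge0$, then $\kappa_j(t)>0$ for $t>1$ and $1\le j\le m+1$.}
Differentiating $\sin\theta\,p(\cos\theta)=\sum_\nu c_\nu\sin\nu\theta$ shows that $q=(s-1)xp+Q$, where $Q=\sum_\nu\nu c_\nu T_\nu$. Hence
$$q(t)K_t(x)=(s-1)p(t)p(x)+p(t)\frac{Q(t)-Q(x)}{t-x}-Q(t)\frac{p(t)-p(x)}{t-x}.$$
Let $\chi(n)$ equal $1$, $1/2$, $0$ for $n>0$, $n=0$, $n<0$, respectively, and put $U_{-1}=0$. The three-term recurrence gives
\begin{align*}
\frac{T_\nu(t)-T_\nu(x)}{t-x}&=2\sum_{j=1}^\nu\chi(\nu-j)\,T_{\nu-j}(t)\,U_{j-1}(x),\\
\frac{U_{\nu-1}(t)-U_{\nu-1}(x)}{t-x}&=2\sum_{j=1}^{\nu}\chi(\nu-j)\,U_{\nu-j-1}(t)\,U_{j-1}(x).
\end{align*}
With $t=\cosh\eta$ and $\eta>0$, we conclude that
$$q(t)\kappa_j(t)=(s-1)p(t)c_j+\frac1{\sinh\eta}\sum_{\mu,\nu}c_\mu c_\nu\big[\chi(\nu-j)A_{\mu\nu}+\chi(\mu-j)A_{\nu\mu}\big],$$
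where
$$A_{\mu\nu}=\nu\sinh(\mu\eta)\cosh((\nu-j)\eta)-\mu\cosh(\mu\eta)\sinh((\nu-j)\eta).$$
The bracket is symmetric in $\mu$ and $\nu$, so suppose $\mu\le\nu$. It vanishes if $j>\nu$. If $j\le\nu$, then $A_{\mu\nu}>0$, because
$$\frac{\tanh(\mu\eta)}\mu\ge\frac{\tanh(\nu\eta)}\nu>\frac{\tanh((\nu-j)\eta)}\nu.$$
Also, the addition formulas give
$$A_{\mu\nu}+A_{\nu\mu}=(\mu+\nu)\sinh(j\eta)\cosh((\nu-\mu)\eta)>0.$$
Since $\chi(\nu-j)\ge\chi(\mu-j)\ge0$ and $\chi(\nu-j)>0$, the bracket is positive. So all terms are nonnegative, and the term $\mu=\nu=m+1$ is positive. As $p(t),q(t)>0$, this proves Step 2.

By \eqref{eq:flow}, whenever all $c_\nu\ge0$ and some $c_j=0$, we have $\partial_sc_j>0$. Thus all coefficients are positive for $s$ slightly larger than $1$, and there can be no first value of $s>1$ at which one of them vanishes. The first claim follows.

\smallskip
\emph{Step 3: the Gaussian limit.}
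In the notation of Section~\ref{sec:size}, we have $\sigma^2=\ell/(8b^2)$, and $\ell\to\infty$ by \eqref{eq:ell}. Fix $\tau\neq0$. By \eqref{eq:red}, the characteristic function of $(X-m/2)/\sigma$ at $\tau$ is
$$\frac{g(x)}{g(1)}\cdot\frac{\Psi(x)}{\Psi(1)},\qquad\text{where }x=\cos\frac{\tau}{2\sigma},\quad1-x\sim\frac{\tau^2b^2}{\ell}.$$
The function $g$ is analytic and bounded by $1$ in the disc of radius $b^2/2\le1-a$ about $1$, and $g(1)>1/2$. So $g(x)/g(1)\to1$ by the Schwarz lemma. By \eqref{eq:psi}, we have $\Psi'/\Psi\sim\ell/(2b^2)$ uniformly on $[x,1]$, so $\Psi(x)/\Psi(1)\to e^{-\tau^2/2}$. L\'evy's continuity theorem completes the proof.
\end{proof}

\end{document}
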